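\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{startheorem}{Aoki--Hayashi theorem}
\newtheorem*{connecting}{Connecting lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}

\title{Existence of sub-actions characterizes hyperbolicity\\ for generic diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
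The Ma\~n\'e lemma provides sub-actions for H\"older potentials over uniformly hyperbolic systems. We prove a converse for $C^1$-generic diffeomorphisms of a closed manifold of any dimension: either the diffeomorphism satisfies Axiom~A and has no cycles, or some $C^\infty$ potential admits no bounded sub-action. In particular, the Ma\~n\'e lemma fails for smooth potentials over generic robustly transitive diffeomorphisms that are not Anosov.

\medskip\noindent\textbf{Keywords:} ergodic optimization, sub-actions, Ma\~n\'e lemma, generic diffeomorphisms, Axiom~A, blenders.

\medskip\noindent\textbf{Mathematical subject classification:} 37C20, 37C29, 37D20, 37D30, 37A05.
\end{abstract}

\section{Introduction}

Consider a $C^1$ diffeomorphism $T$ of a closed connected smooth Riemannian manifold $M$ of dimension $d\ge1$. A \emph{potential} is a continuous function $f:M\to\R$. We write $m(f,T)$ for the largest value of $\int f\,d\mu$ among $T$-invariant Borel probability measures $\mu$. A \emph{sub-action} for $f$ is a function $u:M\to\R$ such that
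\[
f+u-u\circ T\le m(f,T).
\]
Put $S_n^Tf=\sum_{j=0}^{n-1}f\circ T^j$. If $f$ has a bounded sub-action, then summation along orbits gives
\begin{equation}\label{bounded}
\sup_{n\ge1}\ \max_{z\in M}\ \big(S^T_nf(z)-n\,m(f,T)\big)<\infty .
\end{equation}
Sub-actions are the main tool for locating the measures that attain $m(f,T)$; see the survey \cite{Jen19}. They underlie the theorems on typical periodic optimization in \cite{Con16,HLMXZ}, and the weaker property \eqref{bounded} already implies the subordination principle \cite{Mor07}.

For uniformly hyperbolic systems, H\"older potentials have H\"older sub-actions. This is the \emph{Ma\~n\'e lemma}; see \cite{CLT01,Bou01,LT03,Bou11,STY}. It is natural to ask how much hyperbolicity it really needs. Morris \cite{Mor09} showed that it fails for Manneville--Pomeau maps when the H\"older exponent is small. Garibaldi and Inoquio-Renteria \cite{GI20} identified a general obstruction at a neutral fixed point of an interval map, in terms of the modulus of continuity of the potential, and predicted that obstructions also occur in higher dimension. Recently Jenkinson, Zhang and Zhao \cite{JZZ} and Jenkinson and Zhao \cite{JZ} proved that the Dini condition is the exact threshold for expanding maps and for basic sets, respectively.

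These negative results concern potentials of low regularity. Above the threshold, continuous sub-actions exist even for intermittent maps \cite{Mor09,GI20}. Moreover, \eqref{bounded} holds for all Lipschitz potentials over Collet--Eckmann S-unimodal maps \cite{GG}. Smooth counterexamples are classical for Liouville rotations, but these, like neutral fixed points, disappear under perturbation. One could therefore hope that smooth potentials have sub-actions for most smooth systems, hyperbolic or not. We show that, for generic diffeomorphisms, the Ma\~n\'e lemma does not extend beyond uniform hyperbolicity at all.

\subsection{Statement of the result}

The space $\Diff^1(M)$ carries the $C^1$ topology. Let $\cH$ be its open subset of diffeomorphisms that satisfy Axiom~A and have no cycles. Equivalently, $T\in\cH$ when the chain recurrent set of $T$ is hyperbolic. By \cite{Sma70,Pal88}, these are the $\Omega$-stable diffeomorphisms.

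\begin{theorem}\label{main}
There is a residual set $\mathcal R\subset\Diff^1(M)$ such that, for every $T\in\mathcal R$, the following are equivalent:
\begin{enumerate}[label=\rm(\alph*)]
\item $T$ satisfies Axiom~A and has no cycles;
\item for every $\alpha\in(0,1]$, every $\alpha$-H\"older potential has an $\alpha$-H\"older sub-action;
\item every $C^\infty$ potential has a bounded sub-action.
\end{enumerate}
More precisely, for every $T\in\mathcal R\setminus\cH$ there is $f\in C^\infty(M)$ with
\begin{equation}\label{goal}
m(f,T)=0\qquad\text{and}\qquad \sup_{n\ge1}\ \max_{z\in M}S^T_nf(z)=+\infty .
\end{equation}
\end{theorem}

The implication (a)$\Rightarrow$(b) needs no genericity and is essentially known \cite{Bou11,STY}. The implication (b)$\Rightarrow$(c) is trivial. The new content is \eqref{goal}.

As in \cite{Mor09,GI20}, our potential makes an orbit gain during a slow passage and lose before the passage can be repeated. In dimension one, the order of the interval forces the loss. In higher dimension an orbit can escape along an unstable direction and come back, and for transitive $T$ some orbits certainly do. In addition, a generic diffeomorphism has no neutral periodic point, so the slow passages must be found near infinitely many different periodic orbits.

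We use a dichotomy. Far from homoclinic orbits of neutral periodic points, the connecting lemma forbids returns. Close to such a homoclinic orbit, a dimension count shows that a $C^\infty$-small negative potential can make every return arbitrarily expensive. This potential vanishes near the homoclinic orbit, where a blender reproduces the initial configuration. The construction can thus be repeated inside the zero set of all the previous potentials.

Some consequences are listed in the next subsection. Section~\ref{prelim} contains the local constructions and Section~\ref{proof} the proof of \eqref{goal}. For completeness, (a)$\Rightarrow$(b) is proved in the Appendix.

\subsection{Examples}

A transitive Axiom~A diffeomorphism is Anosov, and Anosov diffeomorphisms belong to $\cH$. Hence Theorem~\ref{main} gives the following.

\begin{corollary}
A transitive diffeomorphism $T\in\mathcal R$ is Anosov if and only if every $C^\infty$ potential has a continuous sub-action.
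\end{corollary}

This applies to the open sets of transitive non-Anosov diffeomorphisms found by Shub \cite{Shu71} on $\mathbb T^4$ and by Ma\~n\'e \cite{Man78} on $\mathbb T^3$. It also applies to those of Bonatti and D\'iaz \cite{BD96}, which accumulate on time-one maps of transitive Anosov flows. All these examples are partially hyperbolic. Thus partial hyperbolicity, which supports a good theory of the cohomological equation \cite{KK96,Wil13}, does not suffice for the cohomological inequality, even with a one-dimensional center.

On every manifold of dimension at least three, $\cH$ is not dense; see for instance \cite{BD08}. We obtain obstructions on all such manifolds.

\begin{corollary}
If $d\ge3$, there is a non-empty open subset of $\Diff^1(M)$ whose generic element admits a $C^\infty$ potential without bounded sub-action.
\end{corollary}

A smooth function has a multiple of any non-zero concave modulus as a modulus of continuity. So, in contrast with \cite{GI20,JZZ,JZ}, the obstruction holds for all moduli at once.

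\begin{remark}
The equivalence cannot hold for all diffeomorphisms, since the identity satisfies (b). Our perturbations are specific to the $C^1$ topology and do not preserve volume. We make no claim about $C^r$-generic diffeomorphisms for $r\ge2$, or about conservative ones.
\end{remark}

\section{Preliminaries}\label{prelim}

We fix norms $\|\cdot\|_{C^0}\le\|\cdot\|_{C^1}\le\cdots$ on $C^\infty(M)$, the first being the supremum norm. A \emph{perturbation} of a diffeomorphism is always meant to be arbitrarily $C^1$-small. Our charts are only $C^1$. This does not affect the smoothness of the potentials, which are built from smooth bump functions on $M$.

\subsection{Some facts about \texorpdfstring{$C^1$}{C1} perturbations}

We often use the following local modification, which goes back to Franks \cite{Fra71}. Let $\theta$ be a $C^1$ germ fixing the origin of a chart, let $\beta$ be a bump function equal to $1$ near $0$, and set
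\begin{equation}\label{franks}
\psi=\Id+\beta(\cdot/\rho)\,(\theta-\Id).
\end{equation}
Then $\psi=\theta$ near the origin. The map $\psi$ fixes the points fixed by $\theta$ and preserves the linear subspaces preserved by $\theta$. As $\rho\to0$, its support shrinks to the origin and its $C^1$ distance from the identity is at most $C\|D\theta(0)-I\|+o(1)$. Here $C$ depends only on $\beta$ and on the norms of the derivative of the chart at the origin and of its inverse. In particular, by passing from $T$ to $T\circ\psi$, one can replace the first return map near a periodic point by any linear map close to its derivative.

We also need two deep results. The first is proved in \cite{Aok92,Hay92}.

\begin{startheorem}
If all periodic orbits of all diffeomorphisms in a neighborhood of $T$ are hyperbolic, then $T\in\cH$.
\end{startheorem}

The second is Hayashi's connecting lemma \cite{Hay97}, in the uniform version of Wen \cite{Wen02}.

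\begin{connecting}
For every neighborhood $\cU$ of $T\in\Diff^1(M)$ there is $\ell\ge1$ with the following property. Let $z$ be a non-periodic point of $T$ and $N$ a neighborhood of $\{T^jz:|j|\le \ell\}$. Then there are neighborhoods $N'$ of $z$ and $\cU'$ of $T$ such that, whenever $G\in\cU'$, $v,w\notin N$, and the forward $G$-orbit of $v$ and the backward $G$-orbit of $w$ both meet $N'$, there is $G'\in\cU$, equal to $G$ outside $N$, for which $w$ lies on the forward orbit of $v$.
\end{connecting}

\subsection{Local behavior near a neutral orbit}

Let $O$ be a periodic orbit of $T$ with minimal period $p$. We call $O$ \emph{neutral} if there is a $C^1$ chart $(x,t,y)\in\R^s\times\R\times\R^u$, centered at a point $o\in O$, in which $T^p$ coincides near $o$ with a linear map
\[
L(x,t,y)=(Ax,t,By),\qquad \|A\|<1,\quad\|B^{-1}\|<1 .
\]
Here $s,u\ge0$ and $s+u=d-1$. Let $W^s(O)$ and $W^u(O)$ be the sets of points whose forward, respectively backward, orbit converges to $O$. Such an orbit ends along the $x$-axis, respectively begins along the $y$-axis.

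\begin{lemma}\label{create}
Every non-empty open set $\cW\subset\Diff^1(M)$ disjoint from $\cH$ contains a diffeomorphism with a neutral orbit.
\end{lemma}

\begin{proof}
By the Aoki--Hayashi theorem, some element of $\cW$ has a non-hyperbolic periodic point. Using \eqref{franks}, we make its first return map locally linear, with spectrum on the unit circle consisting of a simple eigenvalue $\pm1$ or of a simple pair of conjugate roots of unity. A small non-zero point of the corresponding line or plane is periodic. Its first return map is linear in coordinates centered at that point, and is the identity on the line or plane. In the case of a plane, one more application of \eqref{franks} moves one of the two eigenvalues away from $1$. A linear change of coordinates gives the required bounds on $A$ and $B$.
\end{proof}

Write $Q_r=\{\max(|x|,|t|,|y|)\le r\}$. We always take $r$ so small that $T^p=L$ on $Q_{2r}$ and $T^j(Q_{2r})\cap Q_{2r}=\emptyset$ for $0<j<p$. For $G$ close to $T$, a \emph{stay} is a maximal sequence of consecutive $G^p$-iterates contained in $Q_r$. Since $G^j(Q_r)\cap Q_r=\emptyset$ for $0<j<p$, the visits of a $G$-orbit to $Q_r$ split into stays that occupy disjoint time intervals.

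We now introduce a slow drift along the $t$-axis. Given $0<\delta<r/3$, choose a smooth $b:\R\to[-1,1]$ with $b(t)=1$ for $|t|\le3\delta/2$ and $b(t)=-1$ for $|t|\ge7\delta/4$. Let $\gamma$ be a bump function equal to $1$ on $Q_r$ and supported in the interior of $Q_{2r}$. For small $\nu>0$ define
\begin{equation}\label{drift}
T_\nu=T\circ\psi_\nu,\qquad \psi_\nu(x,t,y)=\big(x,\ t+\nu\, b(t)\gamma(x,t,y),\ y\big).
\end{equation}
For fixed $\delta$, we have $T_\nu\to T$ as $\nu\to0$.

\begin{lemma}\label{slow}
If $\nu$ is small, every $G$ sufficiently close to $T_\nu$ has the following properties.
\begin{enumerate}[label=\rm(\roman*)]
\item Each stay visits $Q_\delta$ at most $5\delta/\nu$ times.
\item Within a stay, the points after a visit to $Q_\delta$ satisfy $|x|\le\delta$, $|t|\le2\delta$, and the points before such a visit satisfy $|y|\le\delta$, $|t|\le2\delta$.
\item $G^{jp}(o)\in Q_{\delta/2}$ for $0\le j\le\delta/(3\nu)$.
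\end{enumerate}
\end{lemma}

\begin{proof}
Take $\nu\le\delta/6$. On $Q_r$ we have $T_\nu^p(x,t,y)=(Ax,t+\nu b(t),By)$, which gives (iii) by continuity. For $G$ close to $T_\nu$, the image $(x',t',y')$ of $(x,t,y)\in Q_r$ under $G^p$ satisfies
\[
|t'-t-\nu b(t)|\le\nu/2,\qquad |x|\le\delta\Rightarrow|x'|\le\delta,\qquad |y'|\le\delta\Rightarrow|y|\le\delta .
\]
By the first inequality, each of the conditions $t\ge-\delta$, $t>\delta$, $t\le2\delta$ and $t<-2\delta$ passes from $t$ to $t'$. This proves (ii). Moreover $t'\ge t+\nu/2$ when $|t|\le\delta$. So a stay has at most $4\delta/\nu+1$ points with $|t|\le\delta$, which proves (i).
\end{proof}

\subsection{Local behavior near a neutral loop}

A \emph{neutral loop} is a compact set $Y=O\cup\Gamma$, where $O$ is a neutral orbit and $\Gamma\ne O$ is an orbit in $W^s(O)\cap W^u(O)$. For an open set $U\subset M$, let $\cL(U)$ be the set of diffeomorphisms having a neutral loop contained in $U$. Neutral loops are linearized versions of the strong homoclinic intersections of \cite{BD08}, and the next two lemmas are reductions of the kind used there.

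\begin{lemma}\label{neutralize}
Let $O$ be a periodic orbit of $T$, of minimal period $p$, with an invariant splitting $E^s\oplus E^c\oplus E^u$, where $\dim E^c=1$. Suppose that $DT^p$ acts on $E^c$ as multiplication by $e^{p\chi}$, and that its eigenvalues on $E^s$ and $E^u$ have moduli less than $\min(1,e^{p\chi})$ and greater than $\max(1,e^{p\chi})$, respectively. Suppose that the strong stable and strong unstable manifolds of $O$, tangent to $E^s$ and $E^u$, share an orbit $\Gamma\neq O$, and let $U\supset O\cup\Gamma$ be open.

There is $C$, depending only on an upper bound for $\|DT\|$ and a lower bound for the angles of the splitting, such that if $|\chi|\le1/C$, then the distance from $T$ to $\cL(U)$ is at most $C|\chi|$.
\end{lemma}

\begin{proof}
At each point of $O$ take a $C^1$ chart whose $x$- and $y$-axes are the local strong manifolds, and whose derivative identifies the three factors isometrically with $E^s$, $E^c$, $E^u$. Apply \eqref{franks} in each chart with $\theta(x,t,y)=(x,e^{-\chi}t,y)$. The change has size $O(|\chi|)$ and makes the central multiplier equal to $1$. If the supports are small, $T$ is not altered on the local strong manifolds or on $\Gamma$.

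In one of these charts, let $L$ be the new derivative of $T^p$, and apply \eqref{franks} with $\theta=T^{-p}\circ L$. This is a perturbation, and the first return map becomes $L$ near the origin. Both axes are preserved, and they are still contracted and expanded in adapted norms. Thus $\Gamma$ is replaced by a homoclinic orbit that differs from it only very near $O$.
\end{proof}

We say that a neutral loop $Y$ is \emph{affine} if, for some $r$, there are points $z^-=(0,0,y^-)$ and $z^+=(x^+,0,0)=T^k(z^-)$ of $\Gamma$, with $k\ge1$, such that
\[
Y\cap Q_r=\{o\}\cup\{L^{-j}z^-:j\ge0\}\cup\{L^jz^+:j\ge0\}\subset\operatorname{int}Q_r,
\]
and $T^k$ coincides near $z^-$ with a map of the form
\begin{equation}\label{transition}
\Theta(x,t,y)=\big(x^++A'x,\ \tau t,\ B'(y-y^-)\big),
\end{equation}
where $A'$ and $B'$ are invertible and $\tau\ne0$.

\begin{lemma}\label{affine}
Every $T\in\cL(U)$ has a perturbation with an affine neutral loop in $U$.
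\end{lemma}

\begin{proof}
The description of $Y\cap Q_r$ holds for every small $r$ such that $\partial Q_r$ misses $Y$. We apply \eqref{franks} at finitely many points of $\Gamma$. These points are isolated in $Y$, so neither $Y$ nor the germ of $T$ along $O$ is changed.

First make $DT^k(z^-)$ generic, so that it factors as $N_+DN_-$. Here $D$ is block diagonal, and $N_+$, $N_-$ are block upper and lower triangular with identity diagonal blocks. The derivative of the transition from $L^{-n}z^-$ to $L^nz^+$ is
\[
(L^nN_+L^{-n})\,(L^nDL^n)\,(L^{-n}N_-L^n).
\]
The outer factors tend to the identity as $n\to\infty$. For large $n$ we cancel them by perturbations at $L^{-n}z^-$ and $L^nz^+$. The transition from $L^{-n}z^-$ to $L^{n+1}z^+$ now has a block diagonal derivative, and a further perturbation at $L^{-n}z^-$ makes it affine. Finally decrease $r$. The new transition is obtained by composing with powers of $L$, so it has the form \eqref{transition}.
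\end{proof}

The next lemma is the reason why returns can be made expensive. Although a neutral loop creates a great deal of recurrence, the orbits asymptotic to it in one of the two time directions form a very thin set.

\begin{lemma}\label{isolate}
Every $T\in\cL(U)$ has a perturbation with a neutral loop $Y\subset U$ and a neutral orbit $O'\subset U\setminus Y$ such that, for $Z=Y\cup O'$, one of the following holds:
\begin{enumerate}
\item[$(+)$] no point of $W^u(O')\setminus O'$ has its $\omega$-limit set contained in $Z$;
\item[$(-)$] no point of $W^s(O')\setminus O'$ has its $\alpha$-limit set contained in $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{affine} we may assume that $Y$ is affine. Passing to $T^{-1}$ inverts $\tau$ and exchanges $(+)$ with $(-)$. So we assume $|\tau|\ge1$ and obtain $(+)$. Let $O'$ be the orbit of $o'=(0,t_0,0)$, where $t_0\ne0$ is small. It is neutral and lies in $U\setminus Y$.

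\smallskip\noindent\emph{Orbits converging to $Z$.} Define $\phi_n(y)=y^-+(B^nB')^{-1}y$ and $\phi_\infty\equiv y^-$. Choose $n_0$ with $\sum_{n\ge n_0}\|(B^nB')^{-1}\|\le1/2$. The limits $\lim_j\phi_{n_1}\circ\dots\circ\phi_{n_j}(0)$, with $n_0\le n_i\le\infty$, form a compact set $K\subset\R^u$. For each $j$, it is covered by countably many sets of total diameter at most $2^{-j}\diam K$. So $K$ has zero one-dimensional Hausdorff measure. Let
\[
\Sigma=Q_r\cap\big(\{t=0,\ y\in K\}\cup\{t\in\{0,t_0\},\ y=0\}\big).
\]
Since $s+u+1=d$, the product of the compact set $\Sigma$ with a $u$-dimensional disk has zero $d$-dimensional Hausdorff measure.

We claim that an orbit whose $\omega$-limit set lies in $Z$ meets $\Sigma$ at arbitrarily large times. This limit set lies in one of the disjoint invariant compact sets $O'$ and $Y$. The claim is clear if it equals $O'$ or $O$. Otherwise it contains $z^-$. A late point $w$ of the orbit close to $z^-$ is sent to $\Theta(w)$, and then follows $L$ up to a last point $L^n\Theta(w)$ in $Q_r$. This last point is close to $Y$ and its $L$-image is outside $Q_r$, so it is again close to $z^-$. The orbit therefore contains points $w_j=(x_j,t_j,y_j)$, $j\ge1$, with
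\[
w_j\to z^-,\qquad w_{j+1}=L^{n_j}\Theta(w_j),\qquad n_j\to\infty .
\]
From $t_{j+1}=\tau t_j\to0$ and $|\tau|\ge1$ we get $t_j=0$. From $y_j=\phi_{n_j}(y_{j+1})$ we get $y_j\in K$ for large $j$. This proves the claim.

\smallskip\noindent\emph{General position.} We argue as in the Kupka--Smale theorem. Take a closed neighborhood $V$ of $Z$ so small that the forward orbit of every point $(0,t_0,y)$ with small $y\neq0$ leaves $V$. The set $\mathcal X$ of diffeomorphisms equal to $T$ on $V$ is a Baire space. Let
\[
D=\{(0,t_0,y):\rho/\|B\|\le|y|\le\rho\}
\]
with $\rho$ small. For every $G\in\mathcal X$, the sets $Y$ and $O'$ are still a neutral loop and a neutral orbit, and the claim above still holds. Also, every $G$-orbit in $W^u(O')\setminus O'$ meets $D$. By compactness, each point of $D$ leaves $V$ within $J$ iterates, with $J$ independent of $G$. It now suffices to show that, for each $N>J$, the open set $\{G\in\mathcal X:G^N(D)\cap\Sigma=\emptyset\}$ is dense in $\mathcal X$.

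Fix $G\in\mathcal X$ and $z\in D$, and take $j\le J$ with $G^jz\notin V$. The point $z$ is not periodic. So there are a closed coordinate ball $\mathbb B$ centered at $G^jz$ and disjoint from $V$, and a compact neighborhood $D_z$ of $z$ in $D$, such that
\[
G^j(D_z)\subset\operatorname{int}\tfrac12\mathbb B,\qquad G^i(D_z)\cap \mathbb B=\emptyset\quad(0\le i\le N,\ i\ne j).
\]
These conditions persist under perturbation of $G$. For a small vector $v$, let $\psi_v$ be a diffeomorphism supported in $\mathbb B$, equal to translation by $v$ on $\frac12\mathbb B$, and tending to the identity as $v\to0$. Then
\[
(G\circ\psi_v)^N(D_z)=G^{N-j}\big(G^j(D_z)+v\big).
\]
This set meets $\Sigma$ only if $v\in\big(G^{j-N}(\Sigma)\cap\mathbb B\big)-G^j(D_z)$. The latter set is a Lipschitz image of a subset of $\Sigma\times D$, so it has zero Lebesgue measure. Hence a perturbation within $\mathcal X$ makes $G^N(D_z)$ disjoint from $\Sigma$. Cover $D$ by finitely many sets $D_z$ and perturb successively.
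\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

The potential will be a series whose $k$-th term produces a Birkhoff sum of size at least $k$. The terms are supplied by the first two of the following propositions.

\begin{proposition}\label{far}
Let $\cW$ be a non-empty open set disjoint from $\cH\cup\cL(M)$, and let $k\ge1$. There are a non-empty open set $\cV\subset\cW$ and a smooth $g\ge0$, with $\|g\|_{C^k}\le2^{-k}$, such that every $G\in\cV$ satisfies $m(g,G)=0$ and $\sup_n\max S_n^Gg\ge k$.
\end{proposition}

\begin{proposition}\label{near}
Let $\cW$ be an open set meeting $\cL(U)$, and let $k\ge1$ and $\varepsilon>0$. There are a non-empty open set $\cV\subset\cW$, an open set $U'$ with $\overline{U'}\subset U$, a smooth function $g$ and an integer $n\ge1$ such that:
\begin{enumerate}[label=\rm(\roman*)]
\item $\|g\|_{C^k}\le\varepsilon$, and $g=0$ on $U'$;
\item $m(g,G)\le0$ for every $G\in\cV$;
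\item every $G\in\cV$ has an orbit segment $z,\dots,G^{n-1}z$ in $U$ with $S_n^Gg(z)\ge k$;
\item $\cL(U')\cap\cV$ is dense in $\cV$.
\end{enumerate}
\end{proposition}

Item (iv), which allows the induction to continue, comes from the next statement. It is a localized form of results of Bonatti and D\'iaz \cite{BD08}, and rests on their blender mechanism \cite{BD96}. We give a proof because the localization is essential here.

\begin{proposition}\label{persist}
Every neighborhood of a diffeomorphism in $\cL(U)$ contains a non-empty open set $\cV$ such that $\cL(U)\cap\cV$ is dense in $\cV$.
\end{proposition}

We first deduce the theorem. The nested scheme below resembles the construction of aperiodic classes in \cite{BD02}. Put
\[
\cV_0=\operatorname{int}\overline{\cL(M)},\qquad \cV_*=\Diff^1(M)\setminus\overline{\cH\cup\cL(M)} .
\]
The open set $\cH\cup\cV_0\cup\cV_*$ is dense. In view of the Appendix, it suffices to prove \eqref{goal} on residual subsets of $\cV_*$ and of $\cV_0$.

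For each $k$, the sets $\cV$ given by Proposition~\ref{far} have dense union in $\cV_*$. If $T$ belongs to all these unions, let $g_k$ be corresponding functions. Then $f=\sum_kg_k$ is smooth, has zero integral for every invariant measure, and satisfies $f\ge g_k$ for all $k$. So \eqref{goal} holds.

In $\cV_0$ we build a tree of pairs $(\cV_k,U_k)$, with $\cL(U_k)$ dense in $\cV_k$, starting from $(\cV_0,M)$. Suppose that a branch has been built up to level $k-1$, with integers $n_1,\dots,n_{k-1}$. Set
\[
\varepsilon_k=2^{-k}/\max\{1,n_1,\dots,n_{k-1}\}.
\]
Proposition~\ref{near} applies, with $U_{k-1}$, $k$ and $\varepsilon_k$, to every non-empty open $\cW\subset\cV_{k-1}$. Among the resulting data $(\cV_k,U_k,g_k,n_k)$, choose a maximal family with pairwise disjoint sets $\cV_k$. Their union is dense in $\cV_{k-1}$. By induction, the union of all sets of level $k$ is open and dense in $\cV_0$.

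A generic $T\in\cV_0$ therefore determines an infinite branch. Put $f=\sum_kg_k$ along it. This function is smooth, and $m(f,T)\le0$ by (ii). Being a limit of elements of $\cL(U_k)$, the map $T$ has an invariant probability measure on $\overline{U_k}$ for every $k$. Hence it has one on $\bigcap_k\overline{U_k}$, where $f$ vanishes, and $m(f,T)=0$. The segment given by (iii) at level $k$ lies in $U_{k-1}$, where $g_1,\dots,g_{k-1}$ vanish. If $z_k$ is its initial point, then
\[
S^T_{n_k}f(z_k)\ \ge\ k-n_k\sum_{j>k}\varepsilon_j\ \ge\ k-1 .
\]
This proves \eqref{goal}. It remains to prove the three propositions.

\subsection{Absence of returns far from neutral loops}

\begin{proof}[Proof of Proposition~\ref{far}]
By Lemma~\ref{create}, some $T\in\cW$ has a neutral orbit $O$. Fix $Q_r$ for this orbit. We claim that there is $\delta\in(0,r/3)$ such that, for all small $\nu$ and all $G$ sufficiently close to the map $T_\nu$ in \eqref{drift},
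\begin{equation}\label{noreturn}
\text{no $G$-orbit visits $Q_\delta$ in two different stays.}
\end{equation}
Assume this for the moment. By Lemma~\ref{slow}(i), each $G$-orbit visits $Q_\delta$ finitely many times, so $Q_\delta$ is null for every invariant measure. Take a smooth $h:M\to[0,1]$ supported in $Q_\delta$ and equal to $1$ on $Q_{\delta/2}$. Then $g=2^{-k}h/\|h\|_{C^k}$ satisfies $m(g,G)=0$. By Lemma~\ref{slow}(iii), it has a Birkhoff sum at least $2^{-k}\delta/(3\nu\|h\|_{C^k})$, which exceeds $k$ for small $\nu$. This gives the proposition.

Suppose that the claim is false, and let $\delta_i\to0$. For each $i$ there is $G_i$, as close to $T$ as we wish, which satisfies Lemma~\ref{slow}(ii) for $\delta_i$ and has an orbit with two successive visits to $Q_{\delta_i}$ in different stays. Let $a_i$ be the last point of the first stay and $b_i$ the first point of the second. Passing to a subsequence, $a_i\to a$ and $b_i\to b$. By Lemma~\ref{slow}(ii), $a$ lies on the $y$-axis and $b$ on the $x$-axis. Neither equals $o$, because $G_i^p(a_i)$ and $G_i^{-p}(b_i)$ are outside $Q_r$. If $s=0$ or $u=0$, this is already a contradiction. Otherwise $a\in W^u(O)\setminus O$ and $b\in W^s(O)\setminus O$. These points lie on different orbits, since $T\notin\cL(M)$.

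We restore the neutral orbit. Let $\beta_i$ be a bump function equal to $1$ on $Q_{\delta_i/2}$ and supported in the interior of $Q_{\delta_i}$, and put
\[
G_i'=G_i\circ\big(\Id+\beta_i\,(G_i^{-p}\circ L-\Id)\big).
\]
Then $(G_i')^p=L$ on $Q_{\delta_i/2}$, so the $G_i'$-orbit $O_i$ of $o$ is neutral. The segment from $a_i$ to $b_i$ avoids $Q_{\delta_i}$ for large $i$, so it is also a $G_i'$-orbit segment. If $G_i$ was chosen close enough to $T$ in terms of $\delta_i$, then $G_i'\to T$. For the same reason, there are $a_i'\in W^u(O_i)$ and $b_i'\in W^s(O_i)$ whose backward and forward $G_i'$-orbits converge uniformly to the backward $T$-orbit of $a$ and the forward $T$-orbit of $b$. Indeed, one takes $a_i'=(G_i')^{np}(L^{-n}a)$ and $b_i'=(G_i')^{-np}(L^nb)$, where $n$, depending only on $\delta_i$, is so large that $L^{-n}a$ and $L^nb$ lie in $Q_{\delta_i/2}$.

Apply the connecting lemma to $T$, $\cW$ and $b$. It gives an integer $\ell_b$. Choose the neighborhood $N_b$ with closure disjoint from the compact set
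\[
O\cup\{T^{-j}a:j\ge0\}\cup\{T^jb:j>\ell_b\},
\]
and let $\cU_b$ be the resulting neighborhood of $T$. Next apply the lemma to $T$, $\cU_b$ and $a$. It gives $\ell_a$, and we choose $N_a$ with closure disjoint from
\[
O\cup\{T^{-j}a:j>\ell_a\}\cup\{T^jb:j\ge0\}.
\]
For large $i$, set $v=(G_i')^{-\ell_a-1}(a_i')$ and $w=(G_i')^{\ell_b+1}(b_i')$. A modification of $G_i'$ in $N_a$ yields an element of $\cU_b$ for which $b_i$ is on the forward orbit of $v$. It does not change the forward orbit of $b_i'$. A modification in $N_b$ then yields an element of $\cW$ for which $w$ is on the forward orbit of $v$. Neither modification affects a neighborhood of $O_i$, the backward orbit of $v$, or the forward orbit of $w$. We have produced an element of $\cW\cap\cL(M)$, a contradiction.
\end{proof}

\subsection{Expensive returns near a neutral loop}

\begin{proof}[Proof of Proposition~\ref{near}]
Take $T\in\cW$, $Y$, $O'$ and $Z$ as in Lemma~\ref{isolate}. In this proof, boxes, stays and the maps $T_\nu$ refer to the neutral orbit $O'$ and its marked point $o'$. We choose $r$ with $Q_{2r}\cap Y=\emptyset$.

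Choose smooth functions $\varphi_i\ge0$, with supports disjoint from $Z$, such that $\sum_i\|\varphi_i\|_{C^k}\le\varepsilon/2$ and $\Phi=\sum_i\varphi_i$ is positive outside $Z$. Put $\Phi_N=\sum_{i\le N}\varphi_i$ and $R=15k$. We claim that there are $N\ge1$, $\delta\in(0,r/3)$ and a neighborhood $\cU\subset\cW$ of $T$ with the following property: if $G\in\cU$, and $z$ and $G^\ell z$, with $\ell\ge1$, are visits to $Q_\delta$ in different stays, then
\begin{equation}\label{barrier}
\sum_{0<j<\ell}\Phi_N(G^jz)\ge R .
\end{equation}

Otherwise there are $G_i\to T$ and $G_i$-orbit segments, with endpoints in different stays and tending to $o'$, along whose interior the sum of $\Phi_i$ is less than $R$. Suppose that $(+)$ holds. Let $w_i$ be the last point of the stay containing the initial point of the segment, and let $w$ be a limit point of $(w_i)$. Then $w\in Q_r$ and $T^pw\notin\operatorname{int}Q_r$, so $w\notin O'$. As $O'$ is invariant, the number of iterates between $w_i$ and either endpoint tends to infinity along the corresponding subsequence. Therefore
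\[
T^{-jp}w\in Q_r\quad(j\ge0)\qquad\text{and}\qquad\sum_{j\in\mathbb Z}\Phi(T^jw)\le R .
\]
The second property puts both limit sets of $w$ in $Z$. Since $Z\cap Q_r=\{o'\}$, the first then gives $w\in W^u(O')$. This contradicts $(+)$. If $(-)$ holds, use instead the first point of the stay containing the final point of the segment. The claim is proved.

Inequality \eqref{barrier} persists when $\delta$ decreases. So we may assume that
\begin{equation}\label{tube}
T^j(Q_\delta)\subset U\setminus\Supp\Phi_N\qquad(0\le j\le p).
\end{equation}
Take a smooth $h:M\to[0,1]$ supported in $Q_\delta$ and equal to $1$ on $Q_{\delta/2}$, and define
\[
g=\frac{R\nu}{5\delta}\,h-\Phi_N .
\]
Fix $\nu$ so small that $T_\nu\in\cU$, that Lemma~\ref{slow} applies, and that $\|g\|_{C^k}\le\varepsilon$. The function $g$ vanishes near $Y$, so (i) holds for a small neighborhood $U'$ of $Y$.

Let $G$ be close to $T_\nu$. By Lemma~\ref{slow}(i), the first term of $g$ contributes at most $R$ during each stay. By \eqref{barrier}, the second contributes at most $-R$ between successive visits to $Q_\delta$ in different stays. So all Birkhoff sums of $g$ are at most $R$, and (ii) follows.

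Put $n=p\lfloor\delta/(3\nu)\rfloor+1$. By \eqref{tube} and continuity, the points $o',\dots,G^{n-1}o'$ lie in $U\setminus\Supp\Phi_N$. Lemma~\ref{slow}(iii) gives
\[
S_n^Gg(o')\ge\frac{R\nu}{5\delta}\cdot\frac{\delta}{3\nu}=k .
\]
Thus (ii) and (iii) hold on a neighborhood of $T_\nu$ in $\cW$. Since $T_\nu=T$ near $Y$, we have $T_\nu\in\cL(U')$. Proposition~\ref{persist} provides an open subset $\cV$ of this neighborhood satisfying (iv).
\end{proof}

\subsection{Persistence of neutral loops}

\begin{proof}[Proof of Proposition~\ref{persist}]
By Lemma~\ref{affine}, we may start from a diffeomorphism $T$ with an affine neutral loop $Y\subset U$. Fix an arbitrarily small $\eta\in(0,1/10)$.

\smallskip\noindent\emph{Step 1: five return branches.} Consider the box
\[
\Pi=\{|x|\le\rho,\ |t|\le\delta,\ |y-y^-|\le\rho\}
\]
around $z^-$. We choose $\rho$ small, then an integer $n_*$ large, then $\delta$ small. For $n_*\le n\le n_*+4$, the iterate $T^{k+np}$ equals $L^n\circ\Theta$ near the strip
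\[
\{(x,t,y)\in\Pi:\ |B^nB'(y-y^-)-y^-|\le\rho\}.
\]
The images of the ball $\{|y-y^-|\le2\rho\}$ under $B^{-j}$, $j\ge0$, are pairwise disjoint. Hence the five strips have disjoint compact neighborhoods whose intermediate iterates avoid all five neighborhoods. These iterates are close to $Y$, so they lie in $U$.

Let $\mu=|\tau|^{-1/n_*}$. Precompose $T$ with a diffeomorphism supported in $Q_r$ and equal to $(x,\mu t,y)$ on a fixed, slightly smaller box containing $Y\cap Q_r$ in its interior. This change tends to zero as $n_*\to\infty$. The central multipliers of the five branches become $\tau\mu^{n+1}$, and their moduli tend to $1$.

Near each strip, precompose further with a map
\[
(x,t,y)\mapsto\big(x,\ t+\gamma(x,y)\,\delta\,\theta(t/\delta),\ y\big).
\]
Here $\gamma$ is a cutoff function equal to $1$ near the strip, and $\theta$ is supported in $[-3,3]$, is affine on $[-2,2]$, and has $C^1$ norm $O(\eta)$. For small $\delta$, this change has $C^1$ size $O(\eta)$. It allows us to prescribe the central part of each branch.

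Rescale $\Pi$ to $\mathbb D^s\times[-1,1]\times\mathbb D^u$, a product of closed unit balls, and label the branches by $a\in\{+,-,0,1,2\}$. We obtain a diffeomorphism $T_1$, at distance $O(\eta)$ from $T$, whose branches are given on disjoint neighborhoods $N_a$ of the strips by
\[
F_a(x,t,y)=\big(x_a+A_ax,\ \lambda_at+c_a,\ B_a(y-y_a)\big).
\]
The numbers $|x_a|$, $|y_a|$, $\|A_a\|$, $\|B_a^{-1}\|$ are less than $1/10$, all $\lambda_a$ have the sign of $\tau$, and
\[
|\lambda_\pm|=1-\eta,\quad c_\pm=\pm\eta/2;\qquad |\lambda_a|=1+\eta,\quad c_a=0\quad(a=0,1,2).
\]
We show that $\cL(U)$ is dense in a small neighborhood $\cV$ of $T_1$. The branches $1$ and $2$ are reserved for two later perturbations.

\smallskip\noindent\emph{Step 2: robust properties.} Fix $\kappa\ll\eta$, and choose $\cV$ so that the branches $F_a$ of each $G\in\cV$ differ from the affine ones by much less than $\kappa$ in the $C^1$ norm. We also require that their intermediate iterates still lie in $U$ and avoid all the $N_a$. An \emph{$a$-step} is a pair $z=(x,t,y)\in N_a\cap\Pi$, $z'=(x',t',y')\in\Pi$, with $z'=F_a(z)$. We call $t$ the \emph{height} of $z$. The relation $z'=F_a(z)$ can be solved in the forms
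\begin{equation}\label{cross}
(x,t,y')\mapsto(x',t',y)\quad(a=\pm),\qquad (x,t',y')\mapsto(x',t,y)\quad(a=0,1,2).
\end{equation}
Like their affine models, these maps send $\Pi$ into its interior and are contractions for the maximum norm. In particular, $F_+$ and $F_0$ have hyperbolic fixed points $q_+$ and $q_0$. A long sequence of $+$-steps, or of $0$-steps, is close to the corresponding fixed point away from its ends. Also, $|t|\le3/4$ implies $|t'|\le3/4$ for $a=\pm$, and $|t'|\le1/8$ implies $|t|\le1/8$ for the other branches.

An \emph{$s$-disk}, respectively \emph{$u$-disk}, is a $\kappa$-Lipschitz graph in $\Pi$ over $\mathbb D^s$, respectively $\mathbb D^u$. The usual cone and graph transform arguments \cite{HPS77} give the following facts.
\begin{itemize}
\item Steps push $u$-disks forward to $u$-disks and pull $s$-disks back to $s$-disks, as long as the heights remain in $[-1,1]$.
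\item Along a bi-infinite sequence of steps there is a dominated splitting $E^s\oplus E^c\oplus E^u$, close to the coordinate splitting and depending continuously on the sequence.
\item A periodic sequence of steps with heights in $[-3/4,3/4]$ has invariant families of $s$-disks and $u$-disks through its points. They are its local strong stable and strong unstable manifolds.
\item The points that start an infinite sequence of $0$-steps form the invariant $s$-disk of $q_0$, whose heights are close to $0$.
\end{itemize}

For two $a$-steps with the same $a=\pm$, let $e$ and $e'$ be the maximum-norm distances between the $(x,t)$-coordinates of the initial and of the final points. Let $\sigma$ and $\sigma'$ be the corresponding distances between the $y$-coordinates. For some $\epsilon\ll\kappa$, \eqref{cross} gives
\[
e'\le(1-\eta)e+\epsilon(e+\sigma'),\qquad \sigma\le \sigma'/10+\epsilon(e+\sigma').
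\]
Hence $e'-\kappa \sigma'\le(1-\eta/2)(e-\kappa \sigma)$. Consequently, the final points $(x,t,y)$ and $(x^*,t^*,y^*)$ of two sequences of $\ell$ steps with the same word in $\{+,-\}$ satisfy
\begin{equation}\label{contract}
\max(|x-x^*|,|t-t^*|)\le\kappa|y-y^*|+2(1-\eta/2)^\ell .
\end{equation}

We also have the blender property:
\begin{itemize}
\item[(B)] every $s$-disk $\Delta$ with heights in $[-1/4,1/4]$ contains the final point of a left-infinite sequence of steps, with some word $\dots a_2a_1$ in $\{+,-\}$.
\end{itemize}
Indeed, let $a_1$ be the sign of the height of $\Delta$ at $x=0$, with $a_1=+$ if this height is zero. Then $|t'-c_{a_1}|\le1/4-\eta/2$ on $\Delta$. Since $(1/4-\eta/2)/(1-\eta)\le1/4-\eta/4$, the pullback of $\Delta$ again has heights in $[-1/4,1/4]$. Repeating this gives a decreasing sequence of non-empty compact subsets of $\Delta$, and a point of their intersection satisfies (B).

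\smallskip\noindent\emph{Step 3: a periodic orbit with small central exponent.} Fix $G\in\cV$. Let $\Delta$ be the pullback under $F_1$ of the invariant $s$-disk of $q_0$. Let $z^*=(x^*,t^*,y^*)\in\Delta$ and $\dots a_2a_1$ be given by (B). For any $n,\ell,m\ge1$ there are two sequences of steps,
\[
z_0,\dots,z_{n+\ell}\ \text{ with word }\ +^n\,a_\ell\dots a_1,\qquad z'_0,\dots,z'_{m+1}\ \text{ with word }\ 1\,0^m,
\]
such that $z'_{m+1}=z_0$ has height $0$, and $z_{n+\ell}$ and $z_0'$ have the same $x$- and $y$-coordinates. To see this, note that \eqref{cross} expresses each unknown coordinate exactly once in terms of the others. The problem is thus a fixed point problem for a continuous self-map of a product of balls, and Brouwer's theorem applies. All heights lie in $[-3/4,3/4]$.

Let $\ell,m\to\infty$, with $n$ arbitrary, and let $(x,t,y)$ and $(x,t',y)$ be limits of $z_{n+\ell}$ and $z_0'$ along a subsequence. The second point lies in $\Delta$. Together with \eqref{contract}, this gives
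\[
\max(|t'-t^*|,|y-y^*|)\le\kappa|x-x^*|,\qquad \max(|x-x^*|,|t-t^*|)\le\kappa|y-y^*| .
\]
So both limits equal $z^*$. There is therefore a diffeomorphism $\psi$, supported in $N_1$ and tending to the identity, that sends $z_{n+\ell}$ to $z_0'$. For $G'=G\circ\psi\in\cV$, the two sequences close up to a periodic orbit $P\subset U$. The symbol $1$ occurs only once, so the whole word corresponds to one minimal period.

Let $\chi_+<0<\chi_0$ be the logarithms of the moduli of the central multipliers of $q_+$ and $q_0$. Choose $n$ and $m$ so that $\ell/m\to0$, $n\chi_++m\chi_0$ stays bounded, and $n+\ell+m+1$ is even. The central multiplier of $P$ is then positive. By continuity of $E^c$, its logarithm is $n\chi_++m\chi_0+o(n+m)$. So the central exponent of $P$ tends to zero, while the angles of the splitting along $P$ remain bounded below.

\smallskip\noindent\emph{Step 4: a homoclinic orbit.} For $G'$, let $\Delta^s$ and $\Delta^u$ be the invariant disks of $P$ at $z_0$. Since $z_0$ has height $0$, property (B) applies to the pullback of $\Delta^s$ under $F_2$. It gives a point $w^*$ in this pullback and a word $\dots a_2'a_1'$. Push $\Delta^u$ forward along $a'_j\dots a'_1$, and let $w_j$ be the point of the resulting $u$-disk with the same $y$-coordinate as $w^*$. By \eqref{contract}, $w_j\to w^*$.

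Precompose $G'$ with a diffeomorphism supported in $N_2$, close to the identity, that sends $w_j$ to $w^*$. The orbit $P$, the strict past of $w_j$ and the strict future of $w^*$ avoid $N_2$. So $P$ and the derivative along it are unchanged, and its strong stable and strong unstable manifolds now share the orbit of $w_j$, which lies in $U$.

Finally, Lemma~\ref{neutralize} produces a neutral loop in $U$, by a change whose size tends to zero with the central exponent of $P$. Hence $G\in\overline{\cL(U)}$.
\end{proof}

\section*{Appendix: Sub-actions in the hyperbolic case}

We prove (a)$\Rightarrow$(b) on the whole manifold. The passage from periodic pseudo-orbits to sub-actions follows Bousch \cite{Bou11} and Su, Thieullen and Yu \cite{STY}.

\begin{proposition}
If $T\in\cH$ and $\alpha\in(0,1]$, every $\alpha$-H\"older potential has an $\alpha$-H\"older sub-action.
\end{proposition}

\begin{proof}
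We may assume that $m(f,T)=0$ and that the H\"older constant of $f$ is at most $1$. For a cyclic sequence $(x_i)_{i\in\mathbb Z/n\mathbb Z}$ in $M$, put $e_i=\dist(Tx_i,x_{i+1})^\alpha$ and $E=\sum_ie_i$. We show that there is a constant $C$ with
\begin{equation}\label{cyclic}
\sum_if(x_i)\le C E
\end{equation}
for all such sequences.

Suppose first that $E<\delta$, where $\delta$ is small. By compactness, the sequence lies close to the chain recurrent set $\Lambda$, which is hyperbolic. By the Anosov closing lemma \cite[Theorem~6.4.15]{KH95}, it is uniformly close to a periodic orbit $(z_i)_{i\in\mathbb Z/n\mathbb Z}$. Take $\theta>0$ with $(2\theta)^\alpha\le1/4$, and $J$ such that $|v|\le\theta(|DT^{-J}v|+|DT^Jv|)$ for all tangent vectors over $\Lambda$. For nearby points close to $\Lambda$, the analogous inequality for distances holds with $2\theta$. Hence $r_i=\dist(x_i,z_i)^\alpha$ satisfies
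\[
r_i\le\tfrac14(r_{i-J}+r_{i+J})+C_1\sum_{j=i-J}^{i+J-1}e_j
\]
for some constant $C_1$. Summing gives $\sum_ir_i\le C_2E$, with $C_2=4JC_1$. Since $\sum_if(z_i)\le0$, we get $\sum_if(x_i)\le C_2E$.

Now suppose that $E\ge\delta$. Cut $x_0,\dots,x_{n-1}$ into at most $1+2E/\delta\le3E/\delta$ consecutive blocks, within each of which the $e_i$ of the internal transitions add up to less than $\delta/2$. Fix a partition of $M$ into $N$ cells, each with $\diam^\alpha<\delta/2$. In a block starting at $x_a$, let $x_b$ be the last point lying in the same cell as $x_a$. If $b>a$, the first case applies to the cyclic sequence $x_a,\dots,x_{b-1}$. In any case $\sum_{i=a}^bf(x_i)\le C_2\delta+\|f\|_{C^0}$. Continue from $x_{b+1}$. The block is exhausted after at most $N$ rounds, and \eqref{cyclic} follows.

Define
\[
u(z)=\sup\Big\{\sum_{i=0}^{n-1}\big(f(x_i)-C\dist(Tx_i,x_{i+1})^\alpha\big)\ :\ n\ge1,\ x_0,\dots,x_{n-1}\in M,\ x_n=z\Big\}.
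\]
Replacing $x_n$ by $x_0$ and using \eqref{cyclic}, we see that $u\le C(\diam M)^\alpha$. As a supremum of functions with H\"older constant $C$, the function $u$ is $\alpha$-H\"older. Appending $Tz$ to a sequence ending at $z$ shows that $u(Tz)\ge u(z)+f(z)$. So $u$ is a sub-action.
\end{proof}

\end{document}
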